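\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\CEV}{\mathit{CEV}}
\newcommand{\cnvg}{\stackrel{v}{\to}}

\title{Conditioning on either extreme component:\\
A short proof of a corrected consistency theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conditional extreme value model describes a random vector when one chosen
component is large. Das and Resnick \cite{DR} stated that a bivariate vector
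obeying such a model for both choices lies in a bivariate domain of
attraction. That statement cannot be proved as printed: Drees and Jan{\ss}en
\cite{DJ} found a counterexample, and we give one for every pair of extreme
value indices. We prove the statement, for all indices at once, under one
additional condition on the scaling functions. The condition is necessary for
the theorem to hold together with the comparison of scales that accompanies it
in \cite{DR}. It is automatic if neither conditional limit law has an atom at
its right endpoint, and also for non-negative vectors with positive indices.
The proof replaces the original case analysis by a short uniqueness argument
for subsequential limits.
\end{abstract}

\section{Introduction}\label{sec:intro}

Multivariate extreme value theory describes a random vector $(X,Y)$ on the
event that at least one component is large. The conditional approach of
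Heffernan and Tawn \cite{HT} singles out a component and asks how the other
behaves when that one is large. Heffernan and Resnick \cite{HR} expressed this
approach through vague convergence, and their formulation is known as the
\emph{conditional extreme value} (CEV) model.

Since either component may be singled out, one wants to know what follows when
both CEV models hold. The main theorem of Das and Resnick (\cite{DR},
Theorem 2.1) answers that $(X,Y)$ then belongs to the domain of attraction
(DOA) of a bivariate extreme value distribution. Their Remark 2.1(1) adds that,
unless $X$ and $Y$ are asymptotically independent, the two models use
asymptotically proportional scaling functions.

In this generality the theorem is false, as Drees and Jan{\ss}en showed
(\cite{DJ}, Example 4.4). Their example has both extreme value indices equal
to $-1$. It is reproduced and discussed by Rohrbeck and Tawn \cite{RT}, whose
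account we follow and who record that the conclusion survives when the two
models use identical normalizations. We therefore do not prove the printed
statement. We prove that the theorem and the added remark hold together
\emph{exactly} when a boundedness condition (S) holds, and we show that (S) is
automatic for large classes of models.

Section~\ref{sec:consistency} states these results.
Section~\ref{sec:examples} shows that, without (S), the theorem fails for every
pair of indices, including the positive ones for which \cite{DR} writes out a
proof. Section~\ref{sec:proofs} contains the proofs, which use no result of
\cite{DR}.

\subsection{Notation}

Limits are taken as $t\to\infty$ or $n\to\infty$ unless otherwise indicated.
For $\gamma,\lambda\in\R$ we use the following symbols.
\begin{center}
\begin{tabular}{lp{0.76\textwidth}}
$\E^{(\gamma)}$ & The open interval $\{x\in\R: 1+\gamma x>0\}$.\\
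$\overline{\E}^{(\gamma)}$ & The same interval with its right endpoint,
possibly $\infty$, adjoined.\\
$\E^{(\lambda,\gamma)}$ & The closure of $\E^{(\lambda)}\times\E^{(\gamma)}$ in
$[-\infty,\infty]^2$, without its lower left corner.\\
$u_\gamma(x)$ & $(1+\gamma x)^{-1/\gamma}$ for $x\in\E^{(\gamma)}$, with
$u_0(x)=\mathrm{e}^{-x}$.\\
$T_\gamma(s)$ & $(s^\gamma-1)/\gamma$ for $s>0$, with $T_0(s)=\log s$. Thus
$u_\gamma(T_\gamma(s))=1/s$.\\
$RV_\rho$ & Measurable $g>0$ with $g(ts)/g(t)\to s^\rho$ for all $s>0$.\\
$\cnvg$ & Vague convergence of Radon measures.
\end{tabular}
\end{center}
In statements of vague convergence, a normalized coordinate that falls outside
the closure of its interval is moved to the nearest endpoint (compare
\cite{DJ}, Section 2.1). Sets such as $(y,\infty]$ are intersected with the
space in question.

\subsection{The model and its assumptions}

\begin{Definition}[CEV model \cite{HR,DR}]\label{def:cev}
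Let $\alpha,a>0$ and $\beta,b$ be real functions, and let $\gamma\in\R$. We
write $(X,Y)\in\CEV(\alpha,\beta,a,b,\gamma)$, with limit measure $\mu$, if
\begin{align}
t\P\biggl[\biggl(\frac{X-\beta(t)}{\alpha(t)},\frac{Y-b(t)}{a(t)}\biggr)
\in\cdot\,\biggr]&\cnvg\mu(\cdot)
&&\text{on }[-\infty,\infty]\times\overline{\E}^{(\gamma)},\label{eq:cev}\\
t\P[Y>b(t)+a(t)y]&\to u_\gamma(y)&&\text{for }y\in\E^{(\gamma)},
\label{eq:doa}
\end{align}
the measure $\mu(\,\cdot\times(y,\infty])$ is non-degenerate for each
$y\in\E^{(\gamma)}$, and
\[
H(z):=\mu([-\infty,z]\times(0,\infty])
\]
is a probability distribution function on $\R$. We call $H$ the
\emph{conditional limit law}.
\end{Definition}

We take the normalizing functions to be measurable. Nothing is lost: evaluating
them at $\lfloor t\rfloor$ preserves the definition and, by convergence to
types, gives asymptotically equivalent normalizations.

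By \eqref{eq:doa}, $\mu$ charges no horizontal line. Hence, if $t_n\to\infty$,
$z_n\to z\in\R$, $y\in\E^{(\gamma)}$ and $\mu(\{z\}\times(y,\infty])=0$, then
\eqref{eq:cev} and monotonicity in $z$ give
\begin{equation}\label{eq:moving}
t_n\P[X>\beta(t_n)+\alpha(t_n)z_n,\ Y>b(t_n)+a(t_n)y]
\to\mu((z,\infty]\times(y,\infty]).
\end{equation}

\subsection{Comparison with the argument of Das and Resnick}

The argument in \cite{DR}, Section 7.1, first seeks to show that the ratio of
the two scaling functions of $X$ has a limit. It then treats an infinite, a
finite positive and a zero limit separately, the last with subcases. This is
done with four indices of regular variation assumed positive, and the other
sign patterns are left to the reader.

We start instead from a subsequential limit of the joint tail. If it is
non-zero, one model determines its boundary values, and the other model shows
that these values determine it everywhere. The intermediate value theorem rules
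out oscillation between this limit and zero. Convergence of the ratios of
scaling functions is a by-product, and the sign of an index enters only once.

From \cite{DR} we keep the reduction to the joint tail, the rewriting of a
marginal threshold in the normalization of the conditional model, and the use
of limits of centering over scaling functions. Rescaling the copula is standard
in the study of tail copulas \cite{SS}. The quantile argument in
Lemma~\ref{lem:types} is the usual proof of convergence to types (\cite{Res},
Proposition 0.2).

\section{A corrected consistency theorem}\label{sec:consistency}

Assume from now on that, for some $\lambda,\gamma\in\R$,
\begin{equation}\label{eq:both}
(X,Y)\in\CEV(\alpha,\beta,a,b,\gamma)
\quad\text{and}\quad
(Y,X)\in\CEV(c,d,\chi,\phi,\lambda).
\end{equation}
These are the hypotheses of \cite{DR}, Theorem 2.1. Denote the limit measures
by $\mu_1,\mu_2$, both written with the $X$-coordinate first, and the
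conditional limit laws by $H_1,H_2$. The normalized joint tail is
\[
C_t(x,y)=t\P[X>\phi(t)+\chi(t)x,\ Y>b(t)+a(t)y],
\qquad (x,y)\in\E^{(\lambda)}\times\E^{(\gamma)}.
\]
\emph{Asymptotic independence} means that $C_t\to0$ pointwise. The additional
condition says that, where joint extremes occur, neither model measures a
variable on a much coarser scale than that of its own upper tail:
\begin{itemize}
\item[(S)] If $t_n\to\infty$ and $C_{t_n}(0,0)$ has a positive limit, then
$\alpha(t_n)/\chi(t_n)$ and $c(t_n)/a(t_n)$ are bounded.
\end{itemize}

\begin{Theorem}\label{thm:main}
Suppose that \eqref{eq:both} and {\rm(S)} hold.
\begin{enumerate}
\item[\rm(i)] The vector $(X,Y)$ is in the DOA of a bivariate extreme value
distribution: for a non-null Radon measure $\nu$,
\begin{equation}\label{eq:mda}
t\P\biggl[\biggl(\frac{X-\phi(t)}{\chi(t)},\frac{Y-b(t)}{a(t)}\biggr)
\in\cdot\,\biggr]\cnvg\nu(\cdot)\qquad\text{on }\E^{(\lambda,\gamma)}.
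\end{equation}
\item[\rm(ii)] Unless $X$ and $Y$ are asymptotically independent, $\chi/\alpha$
and $a/c$ have limits $A,A'\in(0,\infty)$, and there are $B,B'\in\R$ such that
$C=\lim C_t$ satisfies
\begin{equation}\label{eq:two}
C(x,y)=\mu_1((Ax+B,\infty]\times(y,\infty])
=\mu_2((x,\infty]\times(A'y+B',\infty]).
\end{equation}
\end{enumerate}
Conversely, under \eqref{eq:both}, statement {\rm(ii)} implies {\rm(S)}.
\end{Theorem}

Condition (S) can be verified one model at a time, without knowledge of $C_t$.

\begin{Proposition}\label{prop:suff}
Assume \eqref{eq:both}. The requirement on $\alpha/\chi$ in {\rm(S)} is met if
any one of the following holds:
\begin{enumerate}
\item[\rm(1)] $H_1$ has no atom at its right endpoint;
\item[\rm(2)] $\alpha(t)=O(\chi(t))$;
\item[\rm(3)] $\lambda>0$ and $\P[X<-x]=O(\P[X>x])$ as $x\to\infty$.
\end{enumerate}
The same holds for $c/a$, with $(H_2,c,a,\gamma,Y)$ in place of
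$(H_1,\alpha,\chi,\lambda,X)$.
\end{Proposition}

\begin{Remark}
The theorem of Das and Resnick is thus true as printed whenever each
conditional limit law is continuous or has unbounded support on the right. It
is also true for all non-negative vectors with $\lambda,\gamma>0$. Condition
(2) covers identical normalizations, and in particular the standard case in
which every scaling function equals $t$. In any counterexample, one of the
conditional limit laws must have an atom at its right endpoint.
\end{Remark}

\section{Examples}\label{sec:examples}

The first example uses a coarse normalization to hide an oscillation inside an
atom. This device comes from \cite{DJ}, Example 4.4. The version below works
for arbitrary indices and needs the atom in only one of the two models.

\begin{Example}[Failure without (S)]\label{ex:counter}
Fix $\lambda,\gamma\in\R$, and put $\kappa=|\gamma|+1$ and
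\[
p(w)=\tfrac16\bigl(2+\sin\log\log(\mathrm{e}w)\bigr)\in[\tfrac16,\tfrac12],
\qquad w\ge1.
\]
Let $\P[W>w]=1/w$ for $w\ge1$. Given $W$, let $J$ take the values $1,2,3$ with
probabilities $p(W)$, $\frac12-p(W)$, $\frac12$. Define
\[
X=T_\lambda(W),\qquad
Y=\begin{cases}T_\gamma(W),&J=1,\\ 0,&J=2,\\ -W^\kappa,&J=3.\end{cases}
\]
Since $p(sw)-p(s)\to0$ as $s\to\infty$, locally uniformly in $w>0$, dominated
convergence gives
\begin{equation}\label{eq:branch}
s\P[W>s,\ J=1]=\int_1^\infty p(sw)w^{-2}\,\mathrm{d}w=p(s)+o(1).
\end{equation}
We also use the identity $T_\gamma(sw)=T_\gamma(s)+s^\gamma T_\gamma(w)$.

\emph{Conditioning on $Y$.} With $s=tp(t)$, take $\alpha=s^\lambda$,
$\beta=T_\lambda(s)$, $a=s^\gamma$ and $b=T_\gamma(s)$. For fixed $w>0$ and
large $t$,
\[
\{Y>b+aT_\gamma(w)\}=\{W>sw,\ J=1\}.
\]
By \eqref{eq:branch}, $t$ times the probability of this event tends to $1/w$.
On the event, the normalized pair equals $(T_\lambda(W/s),T_\gamma(W/s))$. So
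the first model holds, and $\mu_1$ is the image of $w^{-2}\,\mathrm{d}w$ under
$w\mapsto(T_\lambda(w),T_\gamma(w))$. The law $H_1$ is that of $T_\lambda(W)$,
which is continuous.

\emph{Conditioning on $X$.} Take $\chi=t^\lambda$, $\phi=T_\lambda(t)$,
$c=t^\kappa$ and $d=0$. Then $\{X>\phi+\chi T_\lambda(w)\}=\{W>tw\}$. Given
this event, for $tw\ge1$, the variable $W/t$ has the unconditional law of $wW$,
and $T_\gamma(W)/t^\kappa\to0$ in probability. Moreover, $\{J=3\}$ is
independent of $W$. For $z\ne0$ we obtain
\[
t\P[X>\phi+\chi T_\lambda(w),\ Y\le cz]\to
\frac1{2w}\bigl(\P[-(wW)^\kappa\le z]+\mathbf 1_{\{z\ge0\}}\bigr).
\]
So the second model holds too. The law $H_2$ has an atom of mass $\frac12$ at
its right endpoint $0$.

\emph{No joint limit.} Since $tp(t)\le t$, for large $t$ we have
\[
C_t(0,0)=t\P[W>t,\ J=1]=p(t)+o(1),
\]
which oscillates between $\frac16$ and $\frac12$. A limit in \eqref{eq:mda}
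would have continuous margins and would force $C_t(0,0)$ to converge. Hence
\eqref{eq:mda} fails. By convergence to types in each margin, no other
normalization puts $(X,Y)$ in a bivariate DOA.

For $\lambda,\gamma>0$, this example lies within the case written out in
\cite{DR}, Section 7.1. The ratio $\chi/\alpha=p^{-\lambda}$ has no limit,
contrary to what is concluded there. If $p$ is replaced by the constant
$\frac14$, then \eqref{eq:mda} holds but (S) and (ii) fail. Thus (S) is
necessary for (i) and (ii) together, but not for (i) alone.
\end{Example}

\begin{Example}[Coarse scales under asymptotic independence]
Let $X,Y$ be independent and uniform on $(0,1)$. Then \eqref{eq:both} holds
with $\lambda=\gamma=-1$, $\alpha=c=1$, $\beta=d=0$, $\chi=a=1/t$ and
$\phi=b=1-1/t$. Both conditional limit laws are uniform, so
Theorem~\ref{thm:main} applies, although $\alpha/\chi\to\infty$. In particular,
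asymptotic independence does not force $\alpha/\chi\to0$, as asserted in
\cite{DR}, Remark 2.1(2).
\end{Example}

\section{Proofs}\label{sec:proofs}

We use three standard facts. The last two are needed only when an index is
positive.
\begin{itemize}
\item[(F1)] \emph{Sklar's theorem} (\cite{Nel}, Theorem 2.3.3 and Section 2.6).
There is a pair $(U,V)$ of uniform variables on $(0,1)$ such that, for all
$x,y\in\R$,
\[
\P[X>x,\ Y>y]=\P\bigl[U\le\P[X>x],\ V\le\P[Y>y]\bigr].
\]
\item[(F2)] \emph{Convergence to types.} Under Definition~\ref{def:cev}, for
each $s>0$, the ratio $\alpha(ts)/\alpha(t)$ has a limit in $(0,\infty)$ and
$(\beta(ts)-\beta(t))/\alpha(t)$ has a finite limit (\cite{HR},
Proposition 1). Also, \eqref{eq:doa} implies $a\in RV_\gamma$ and
$(b(ts)-b(t))/a(t)\to T_\gamma(s)$ (\cite{dHF}, Theorems 1.1.6 and B.2.1).
\item[(F3)] \emph{Regular variation} (\cite{dHF}, B.1.3, B.1.9, B.2.1 and
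B.2.2). Let $f$ and $g>0$ be measurable, and let $g(ts)/g(t)$ have a limit in
$(0,\infty)$ for each $s>0$. Then $g\in RV_\rho$ for some $\rho$, with
$g\to\infty$ if $\rho>0$ and $g\to0$ if $\rho<0$. If $\rho>0$ and
$(f(ts)-f(t))/g(t)$ has a finite limit for each $s>0$, then this limit is
$kT_\rho(s)$ for some $k\in\R$, and $f/g\to k/\rho$. (Adding a multiple of $g$
to $f$ reduces this to the usual case $k>0$.)
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}

The converse is immediate: (S) is vacuous under asymptotic independence, and it
holds if $\chi/\alpha$ and $a/c$ have positive limits.

For the direct part, put $R_t(u,v)=t\P[U\le u/t,\ V\le v/t]$ for $u,v\ge0$.
This function is continuous in $t$, is $1$-Lipschitz in each of $u$ and $v$,
and is at most $\min(u,v)$. By (F1) and the two marginal limits
\eqref{eq:doa},
\begin{equation}\label{eq:copula}
C_t(x,y)=R_t(u_\lambda(x),u_\gamma(y))+o(1).
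\end{equation}
By the Arzel\`a--Ascoli theorem, applied to $R_t$, every sequence
$t_n\to\infty$ has a subsequence along which $C_t$ converges pointwise. Call
such a limit $C$ a \emph{cluster function}, and call it \emph{dependent} if
$C(0,0)>0$. Every cluster function is continuous and satisfies
$C(x,y)\le\min(u_\lambda(x),u_\gamma(y))$. The following lemma does not use
(S).

\begin{Lemma}\label{lem:types}
If $C_{t_n}$ converges to a dependent cluster function $C$, then
\[
A_n:=\frac{\chi(t_n)}{\alpha(t_n)}\to A\in[0,\infty),\qquad
B_n:=\frac{\phi(t_n)-\beta(t_n)}{\alpha(t_n)}\to B\in\R.
\]
If $A>0$, the first equality in \eqref{eq:two} holds. If $A=0$, then $B$ is the
right endpoint of $H_1$ and is an atom of $H_1$.
\end{Lemma}

\begin{proof}
Note that $\phi(t_n)+\chi(t_n)x=\beta(t_n)+\alpha(t_n)(A_nx+B_n)$.

For all but countably many $\theta\in(0,C(0,0))\subset(0,1)$, there is a real
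$q_\theta$ such that $1-H_1>\theta$ to the left of $q_\theta$ and
$1-H_1<\theta$ to its right. There is also an $x_\theta$ with
$C(x_\theta,0)=\theta$, because $C(\cdot,0)$ is continuous and tends to $0$ at
the right end of $\E^{(\lambda)}$. The non-increasing functions
\[
z\mapsto t_n\P[X>\beta(t_n)+\alpha(t_n)z,\ Y>b(t_n)]
\]
converge to $1-H_1$ at its continuity points, and their values at
$A_nx_\theta+B_n$ converge to $\theta$. Hence $A_nx_\theta+B_n\to q_\theta$.
Two values of $\theta$ give distinct points $x_\theta$, so $A_n$ and $B_n$ have
finite limits.

If $A>0$, fix $y$. Then \eqref{eq:moving} gives the first equality in
\eqref{eq:two} for all but countably many $x$, and both sides are
right-continuous in $x$. If $A=0$, then every $q_\theta$ equals $B$. So
$1-H_1\ge C(0,0)$ to the left of $B$, and $1-H_1=0$ to its right.
\end{proof}

\medskip
\noindent\emph{Step 1: There is at most one dependent cluster function.}
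Let $C=\lim C_{t_n}$ be one. Apply the lemma to each of the two models. By (S),
both limiting slopes are positive, so \eqref{eq:two} holds with constants
$A,A'>0$ and $B,B'$ that may depend on $(t_n)$.

Let $x_*=\inf\E^{(\lambda)}$. We claim that $\ell:=Ax_*+B$ depends neither on
$C$ nor on $(t_n)$. If $\lambda\le0$, then $\ell=-\infty$. If $\lambda>0$, use
(F2) and (F3). The regularly varying function $\chi/\alpha$ has a finite
positive limit along $(t_n)$, so its index is $0$. Thus $\alpha$, like $\chi$,
is in $RV_\lambda$. It follows that $\beta(t)/\alpha(t)$ has a finite limit $m$
as $t\to\infty$, and that $\phi(t)/\chi(t)\to1/\lambda=-x_*$. Passing to the
limit in
\[
B_n=A_n\frac{\phi(t_n)}{\chi(t_n)}-\frac{\beta(t_n)}{\alpha(t_n)}
\]
gives $\ell=-m$, which proves the claim. By the first equality in
\eqref{eq:two}, all dependent cluster functions therefore have the same
boundary values
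\begin{equation}\label{eq:boundary}
\lim_{x\downarrow x_*}C(x,y)=\mu_1((\ell,\infty]\times(y,\infty])<\infty.
\end{equation}

Now let $C$ and $\widetilde C$ be dependent cluster functions, and fix $y$. Let
$h$ and $\tilde h$ be the corresponding values of $A'y+B'$, labelled so that
$h\le\tilde h$. By the second expression in \eqref{eq:two},
\[
C(x,y)-\widetilde C(x,y)=\mu_2((x,\infty]\times(h,\tilde h]).
\]
The right-hand side is non-negative and can only increase as $x\downarrow x_*$.
By \eqref{eq:boundary} its limit is $0$, so it vanishes for every $x$. Hence
$C=\widetilde C$.

\medskip
\noindent\emph{Step 2: $C_t$ converges.}
By \eqref{eq:copula}, $C_t(0,0)$ has the same limit points as the bounded
continuous function $t\mapsto R_t(1,1)$. These form an interval. By Step 1 the
interval contains at most one positive number, so it is a single point $r$.

If $r=0$, then for $u,v>0$ and $s=\max(u,v)$,
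\[
R_t(u,v)\le R_t(s,s)=sR_{t/s}(1,1)\to0,
\]
so $C_t\to0$. If $r>0$, every cluster function is dependent, so $C_t$ converges
by Step 1. In that case Lemma~\ref{lem:types} applies, for both models, to
every sequence $t_n\to\infty$. Together with (S), this proves (ii).

\medskip
\noindent\emph{Step 3: Vague convergence.}
Let $C=\lim C_t$, let $\nu_t$ be the measure on the left of \eqref{eq:mda}, and
put $N_{x,y}=\{(x',y'):x'>x\text{ or }y'>y\}$. For
$(x,y)\in\E^{(\lambda)}\times\E^{(\gamma)}$, inclusion--exclusion gives
\[
\nu_t(N_{x,y})\to Q(x,y):=u_\lambda(x)+u_\gamma(y)-C(x,y).
\]
The sets $N_{x,y}$ are relatively compact, and each compact subset of
$\E^{(\lambda,\gamma)}$ lies in one of them. So $(\nu_t)$ is vaguely relatively
compact as $t\to\infty$. Any limit point has the continuous marginal tails
$u_\lambda,u_\gamma$, and so gives $N_{x,y}$ the mass $Q(x,y)$. These masses
determine the measure, and $Q(0,0)\ge1$. This proves \eqref{eq:mda} with
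$\nu\ne0$. Finally,
\[
\P[X\le\phi(n)+\chi(n)x,\ Y\le b(n)+a(n)y]^n
=\bigl(1-\nu_n(N_{x,y})/n\bigr)^n\to\mathrm{e}^{-Q(x,y)},
\]
and the limit has the extreme value margins $\mathrm{e}^{-u_\lambda}$ and
$\mathrm{e}^{-u_\gamma}$. This proves (i). \qed

\subsection{Proof of Proposition~\ref{prop:suff}}

Suppose that $C_{t_n}(0,0)$ has a positive limit and that
$\alpha(t_n)/\chi(t_n)$ is unbounded. Then (2) fails. Passing to a subsequence,
we may assume that $C_{t_n}$ converges and $A_n\to0$. By
Lemma~\ref{lem:types}, $H_1$ has an atom at its right endpoint $B=\lim B_n$, so
(1) fails.

Suppose that (3) holds. By (F2) and (F3), $\chi\to\infty$ and
$\phi/\chi\to1/\lambda$. Being non-degenerate, $H_1$ has a continuity point
$z<B$ with $H_1(z)>0$, and
\[
\frac{\beta(t_n)+\alpha(t_n)z}{\chi(t_n)}
=\frac{\phi(t_n)}{\chi(t_n)}+\frac{z-B_n}{A_n}\to-\infty.
\]
Let $K$ be the constant implied in (3). For every $M>0$ we get
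\[
H_1(z)\le\liminf_{n\to\infty}t_n\P[X<-M\chi(t_n)]
\le K\lim_{n\to\infty}t_n\P[X>M\chi(t_n)]=K(\lambda M)^{-1/\lambda}.
\]
Letting $M\to\infty$ contradicts $H_1(z)>0$, so (3) fails as well. The
statement about $c/a$ follows by exchanging $X$ and $Y$. \qed

\end{document}
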